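\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{{\sf OPT}}
\newcommand{\vcg}{{\sf VCG}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\odds}{odds}
\DeclareMathOperator{\spn}{span}

\title{Tight Revenue Gaps for VCG with One Extra Buyer per Unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller faces $n$ buyers with independent, non-identical, regular values, and may serve any independent set of a rank-$k$ matroid. Hartline and Roughgarden (2009) showed that {\sf VCG Auction} earns half of the optimal revenue once all $n$ buyers are duplicated. Fu, Liaw and Randhawa (2019) showed that one duplicate gives a $0.108$ fraction for a single item, and that $k$ duplicates give a constant fraction for $k$ identical units. They asked whether this extends to matroids.

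We answer their question with the best possible constant: \emph{every matroid market has a basis whose duplication lets {\sf VCG Auction} earn half of the optimal revenue}. As $k$ grows, no number of duplicates that depends only on $k$ guarantees more than $1/2$, and $(1-\eps)k$ duplicates guarantee strictly less. For a single item, we narrow the guarantee of one duplicate from $[0.108,\,0.6365]$ to $[0.5,\,0.628]$. A seller who does not know the distributions can duplicate the winners of one earlier auction. This earns $1/2$ for a single item and $13/27$ for every matroid.
\end{abstract}

\section{Introduction}

A seller who wants more revenue can refine her mechanism, or she can attract more buyers. Bulow and Klemperer \cite{BK96} gave a strong argument for the second option. With i.i.d.\ regular buyers, a second-price auction with one more participant earns at least as much as the optimal auction \cite{M81}.

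Buyers are rarely identical, though. Think of a platform that sells a few advertising slots to thousands of advertisers from different industries. To be useful there, a theorem of this kind should meet three requirements.
\begin{itemize}
\item The number of recruits should scale with the supply, however many kinds of buyers there are.
\item The theorem should allow constraints on who can be served together, since not every advertiser fits every slot.
\item It should be easy to decide whom to recruit.
\end{itemize}
We show that all three can be met at a loss of about a factor of two, and that a factor of two cannot be avoided.

\subsection{Background}

The buyers $j\in[n]$ have independent values, and the feasible sets of winners are the independent sets of a matroid of rank $k$. The uniform matroid models $k$ identical units. We compare two mechanisms.
\begin{itemize}
\item {\sf Myerson Auction} maximizes the expected revenue from the original buyers. We write $\opt$ for that revenue.
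\item {\sf VCG Auction with Duplicates} adds, for each $j$ in a set $S\subseteq[n]$, an independent buyer with the same distribution. The duplicate can replace $j$ in any feasible set, and the two cannot both win \cite{HR09}. The seller then runs {\sf VCG Auction} with no reserve. We write $\vcg(S)$ for the expected revenue.
\end{itemize}
For regular buyers, Hartline and Roughgarden \cite{HR09} proved $\vcg([n])\geq\opt/2$.

\paragraph{From Many Duplicates to Few.}
Fu, Liaw and Randhawa \cite{FLR19} found that most of these $n$ duplicates are unnecessary. For a single item, one well-chosen duplicate earns $0.108\cdot\opt$. For $k$ identical units, $k$ duplicates earn a constant fraction. They left the case of general matroids as an open question. On the negative side, Feng and Jin \cite{FJ24} showed that one duplicate cannot guarantee more than about $0.6365$ for a single item.

\subsection{An overview of our results}

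All of our guarantees hold for regular distributions, and more generally for the \emph{quasi-regular} distributions of \cite{FJ24} (see Section~\ref{sec:prob}). All of our hard instances are regular. The main theorem recovers the factor of \cite{HR09} with $k$ duplicates in place of $n$.

\begin{theorem}[Duplicating a Basis]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every matroid and all independent quasi-regular buyers, some basis $S$ satisfies
\[\vcg(S)\geq\tfrac12\cdot\opt .\]
\item For every $k\geq2$ and every $d$, some $k$-unit instance has $\vcg(S)\leq(\frac12+O(1/\sqrt k))\cdot\opt$ whenever $|S|\leq d$. The hidden constant is absolute.
\item For every $\theta\in[0,1)$ there is $c<\frac12$ such that, for all large $k$, some $k$-unit instance has $\vcg(S)\leq c\cdot\opt$ whenever $|S|\leq\theta k$.
\end{enumerate}
\end{theorem}

The basis in Theorem~\ref{thm:main} depends on the distributions. Almost nothing is lost if the seller knows only who won a previous sale.

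\begin{theorem}[Duplicating Past Winners]\label{thm:sample}
Let the distributions be quasi-regular and atomless, and let $S$ be the set of winners of {\sf VCG Auction} on an independent draw of the original buyers' values. Then $\E[\vcg(S)]\geq\frac12\cdot\opt$ for a single item, and $\E[\vcg(S)]\geq\frac{13}{27}\cdot\opt$ for every matroid.
\end{theorem}

If no buyer dominates the market, no recruiting is needed.

\begin{theorem}[Bounded Market Shares]\label{thm:share}
Let the distributions be quasi-regular and atomless. Suppose that every buyer wins {\sf VCG Auction} with probability at most $\delta\in(0,1)$. Then $\vcg(\emptyset)\geq\frac{1-\delta}{2-\delta}\cdot\opt$. For each $\delta$, this constant is the best possible over all matroids.
\end{theorem}

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
setting & duplicates & previous guarantee & this work\\
\hline\hline
single item & $1$ & $[0.108,\ 0.6365]$ \cite{FLR19,FJ24} & $[0.5,\ 0.628]$\\
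\hline
$k$ units & $k$ & a constant \cite{FLR19} & $1/2$, tight as $k\to\infty$\\
\hline
rank-$k$ matroid & $k$ & open \cite{FLR19} & $1/2$, tight as $k\to\infty$\\
\hline
\end{tabular}
\end{center}

We do not determine the exact constant for a fixed rank, including rank one. We also note that the bound $0.108$ of \cite{FLR19} holds against the ex-ante relaxation, whereas our benchmark is $\opt$ itself.

\subsubsection{First Step: Small Buyers vs.\ Big Buyers}

We use triangle distributions, as in the analysis of anonymous pricing by Jin, Jiang, Lu and Zhang \cite{JJLZ21}. They bound each value distribution from below by a triangle distribution, following \cite{AHNPY19}, and describe the competition at each price through Bernoulli variables. They then separate the buyers by size. Small buyers cost an anonymous mechanism only a constant factor, and the whole $\Theta(\log k)$ gap comes from $O(k)$ big buyers. (A related dichotomy drives the proof in \cite{FLR19}.) Our bounds show a similar contrast between small and big buyers.

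Fixed cutoffs between the groups would lose constant factors, and a general matroid has no common price at which to measure size. Our measure is continuous: we take the size of buyer $j$ to be his winning probability $\pi_j$. Let $\tau_j$ be the bid he must beat, let $\varphi_j$ be his virtual value, and put $U_j=\E[(\varphi_j-\tau_j)^+]$. We show that
\[
\opt\leq\vcg(\emptyset)+\sum_jU_j
\qquad\text{and}\qquad
\E[\text{payment of }j]\geq(1-\pi_j)\cdot U_j .
\]
The second inequality is false for arbitrary random thresholds. It holds because thresholds in a matroid inherit quasi-regularity from the buyers. We prove this with a lemma on monotone functions of Bernoulli variables, loosely analogous to the estimates on Bernoulli sums in \cite{JJLZ21}.

Consequently, $2\cdot\vcg(\emptyset)$ misses $\opt$ by at most $\sum_j\pi_jU_j$. This is the expected $U$-weight of a random basis. A duplicate of $j$ turns out to be worth about $U_j$, so one basis of duplicates should close the gap.

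\subsubsection{Second Step: Interference among Duplicates}

For a single item this completes the proof. In higher rank the duplicates raise one another's thresholds. The weights $U_j$ then depend on the chosen basis, and it is not clear that any basis is heaviest for its own weights.

We analyze slightly weakened duplicates, which raise every threshold by a factor of at most two. We then show that the fixed weights
\begin{equation}\label{eq:rho}
\rho_j=\E\big[(\varphi_j-\tau_j^{0})\cdot\one\{\varphi_j>2\tau_j^{0}\}\big],
\end{equation}
where $\tau_j^0$ is the threshold without duplicates, work for every $S$ at once. They bound the deficit of an unduplicated buyer from above, and the surplus of a duplicated buyer from below. A basis of maximum $\rho$-weight proves Theorem~\ref{thm:main}.

\subsection{Further related works}

\paragraph{Identical buyers.}
Dughmi, Roughgarden and Sundararajan \cite{DRS12} extended the theorem of \cite{BK96} to matroids with i.i.d.\ buyers, where an extra basis of buyers suffices to match $\opt$. Theorem~\ref{thm:main} is the asymmetric counterpart. Babaioff, Feng and Luo \cite{BFL26} recently refined the i.i.d.\ multi-unit bounds.

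\paragraph{Non-identical buyers.}
For $k$ units, \cite{FLR19} also studies a second model in which many copies of one buyer may win together. We do not treat that model. Jin and Li \cite{JL26} study anonymous pricing in large markets. Our upper bound on $\opt$ refines the exchange argument of \cite{HR09}, which also underlies the analysis of lookahead auctions \cite{R01,CFK14}.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:vcg} carries out the first step, and Section~\ref{sec:basis} the second. Section~\ref{sec:lower} gives the hard instances. Two technical proofs appear in the appendices.

\section{Notation and Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Let $z^+=\max\{z,0\}$. For $s\in[0,1]$ let $\odds(s)=s/(1-s)\in[0,\infty]$.

\subsection{Probability}\label{sec:prob}

A random value $b\geq0$ has \emph{survival function} $s(x)=\Pr[b\geq x]$. Its value at quantile $q\in(0,1]$ is $v(q)=\sup\{x:s(x)\geq q\}$. Its \emph{revenue curve} is $R(q)=q\,v(q)$, with $R(0)=0$. The distribution is \emph{regular} if $R$ is concave on $(0,1]$.

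\paragraph{Quasi-regular distribution.}
Following \cite{FJ24}, a distribution is \emph{quasi-regular} if
\begin{equation}\label{eq:qr}
\odds(s(x))\geq\frac yx\cdot\odds(s(y))\qquad\text{for all }0<x\leq y .
\end{equation}
Equivalently, $R(q)/(1-q)$ is nondecreasing on $(0,1)$. Every nonnegative concave function has the latter property, so regular distributions are quasi-regular.

\paragraph{Triangle distribution.}
The triangle distribution with top value $y$ and top mass $p<1$ has survival function $c/(c+x)$ on $[0,y]$, where $c=y\cdot\odds(p)$. Condition \eqref{eq:qr} says that $s$ dominates the triangle through each of its points $(y,s(y))$.

\subsection{Mechanisms}

Loops of the matroid and buyers whose value is identically zero affect no revenue, so we delete them.

\paragraph{VCG Auction.}
The mechanism serves a basis of maximum total bid, and each winner pays his threshold bid. A duplicate is a parallel element, so the market with duplicates is again a matroid market.

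For $x>0$, let $A_x$ be the set of participants who bid at least $x$. By the greedy algorithm, the winners in $A_x$ form a basis of $A_x$. A winner pays at least $x$ exactly when he lies in a circuit contained in $A_x$. The members of $A_x$ in no such circuit belong to every basis of $A_x$. This gives the following known fact (cf.\ \cite{DRS12}).

\begin{fact}[Revenue Monotonicity]\label{fact:mono}
The number of winners who pay at least $x$ equals the rank of the union of the circuits contained in $A_x$. Hence the revenue is nondecreasing in every bid.
\end{fact}

Call an instance \emph{normalized} if it is quasi-regular and every $v_j$ extends to a continuous, strictly decreasing function on $[0,1]$ with $v_j(1)=0$. Appendix~\ref{app:norm} shows by approximation that it suffices to prove our guarantees for such instances. \emph{Sections~\ref{sec:vcg} and~\ref{sec:basis} assume a normalized instance.} In particular, ties have probability zero there.

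\paragraph{Myerson Auction.}
In general, $\opt$ is the supremum revenue of Bayesian incentive compatible, individually rational mechanisms. For a normalized instance, write $b_j=v_j(q_j)$ with independent uniform quantiles $q_j$. Let $\bar R_j$ be the least concave majorant of $R_j$, and let $\varphi_j=\bar R_j'(q_j)$ be the ironed virtual value.

\begin{fact}[Optimal Revenue \cite{M81,H13}]\label{fact:myerson}
$\opt=\E\big[\max_I\sum_{j\in I}\varphi_j\big]$, where $I$ ranges over the independent sets.
\end{fact}

We have $\varphi_j\leq b_j$ almost surely. Indeed, let $q'\geq q_j$ be the first quantile at which $\bar R_j=R_j$. Then $\bar R_j$ is linear on $[q_j,q']$, so $\varphi_j\leq\bar R_j(q')/q'=v_j(q')\leq b_j$. For $x\geq0$ define
\[
u_j(x)=\E[(\varphi_j-x)^+],\qquad p_j(x)=\Pr[\varphi_j>x].
\]
The quantile $p=p_j(x)$ is not interior to an interval on which $\bar R_j$ is linear. Hence $\bar R_j(p)=R_j(p)$, and
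\begin{equation}\label{eq:u}
u_j(x)=\bar R_j(p)-xp=(v_j(p)-x)\cdot p .
\end{equation}

\section{VCG Auction vs.\ Myerson Auction}\label{sec:vcg}

This section writes $2\cdot\vcg(S)-\opt$ as at least a sum with one term per buyer, and then estimates the terms.

We describe a buyer together with his possible duplicate by a \emph{top bid} $w_j$ and a \emph{bottom bid} $z_j$. A \emph{scenario for $S$} makes every $j\notin S$ single, and makes every $j\in S$ either a pair or a damped pair:
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
type of $j$ & $\Pr[w_j\geq x]$ & $\Pr[z_j\geq x]$, $x>0$\\
\hline\hline
single & $s_j(x)$ & $0$\\
\hline
pair & $2s_j(x)-s_j(x)^2$ & $s_j(x)^2$\\
\hline
damped pair & $2s_j(x)/(1+s_j(x))$ & $s_j(x)^2$\\
\hline
\end{tabular}
\end{center}
We generate $w_j$ and $z_j$ from the same quantile $q_j$ as $b_j$. Since
\[
s^2\leq s\leq\frac{2s}{1+s}\leq2s-s^2\qquad\text{for }s\in[0,1],
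\]
we have $z_j\leq b_j\leq w_j$, and damping can only lower $w_j$. The \emph{threshold} of $j$ is
\[
\tau_j=\sup\big\{x>0:\ j\in\spn\{l\neq j:w_l\geq x\}\big\},
\]
with $\sup\emptyset=0$. It is independent of $q_j$. The top bid of $j$ wins when $w_j>\tau_j$, and then pays $\max\{\tau_j,z_j\}$.

In the scenario for $S=\emptyset$, we write $\tau_j^0$ for the threshold, $\pi_j=\E[s_j(\tau_j^0)]$ for the winning probability, and $U_j=\E[u_j(\tau_j^0)]$.

\subsection{Bounding the benchmark}

\begin{lemma}[Accounting]\label{lem:account}
In any scenario for $S$, let $T=\sum_j\E[\tau_j\one\{w_j>\tau_j\}]$ and $X=\sum_j\E[(z_j-\tau_j)^+]$. Then
\begin{equation}\label{eq:TX}
\vcg(S)\geq T+X\qquad\text{and}\qquad\opt\leq T+\sum_j\E[u_j(\tau_j)] .
\end{equation}
Consequently, $2\cdot\vcg(S)-\opt\geq\sum_j\E[\Delta_j(\tau_j)]$, where
\[
\Delta_j(x)=x\cdot\Pr[w_j\geq x]+2\,\E[(z_j-x)^+]-u_j(x).
\]
\end{lemma}

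\begin{proof}
The expected revenue of the scenario is $T+X$. This expression depends on each $(w_j,z_j)$ only through its two marginals. It therefore equals $\vcg(S)$ when no pair is damped. Damping lowers bids, so Fact~\ref{fact:mono} gives the first inequality.

For the second, fix all quantiles. Let $B$ be the maximum-weight basis for $w$, and let $I$ be any independent set. Extend $I$ to a basis using elements of $B$. The bijective exchange theorem \cite{B69} gives an injection $f:I\setminus B\to B\setminus I$ such that $B-f(l)+l$ is a basis for each $l$.

The fundamental circuit of $l$ with respect to $B$ contains $f(l)$. By optimality of $B$, all of its elements have top bid at least $w_l$. Hence $\tau_{f(l)}\geq w_l\geq\varphi_l$. For $j\in I\cap B$ we use $\varphi_j\leq\tau_j+(\varphi_j-\tau_j)^+$. Altogether,
\[
\sum_{j\in I}\varphi_j\leq\sum_{j\in B}\tau_j+\sum_j(\varphi_j-\tau_j)^+ .
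\]
Maximize over $I$ and take expectations, using Fact~\ref{fact:myerson} and the independence of $\varphi_j$ and $\tau_j$.
\end{proof}

\subsection{Bernoulli odds lemma}

The next lemma is an integrated form of a classical inequality from reliability theory \cite{MS56,EP63}.

\begin{lemma}[Bernoulli Odds Lemma]\label{lem:odds}
Let $f$ be a nondecreasing $\{0,1\}$-valued function of independent Bernoulli variables. If the odds of every variable are multiplied by at least $\lambda\geq1$, then so are the odds of the event $\{f=1\}$.
\end{lemma}

\begin{proof}
By monotonicity, we may assume that every factor equals $\lambda$ and that $0<\Pr[f=1]<1$. Multiply all odds by $e^t$. Let $a_l$ be the resulting success probabilities, and let $P(t)=\Pr[f=1]$. Then $\mathrm{d}a_l/\mathrm{d}t=a_l(1-a_l)$, so
\[
P'(t)=\sum_la_l(1-a_l)\Pr[l\text{ is pivotal}]\geq\mathrm{Var}(f)=P(t)(1-P(t))
\]
by the Efron--Stein inequality \cite{ES81}. Thus $\ln\odds(P(t))$ has derivative at least one.
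\end{proof}

Feng and Jin \cite{FJ24} showed that order statistics preserve quasi-regularity. The same is true of thresholds in every matroid.

\begin{lemma}[Thresholds]\label{lem:threshold}
In every scenario, each $\tau_j$ is quasi-regular.
\end{lemma}

\begin{proof}
Put $o=\odds(s_l(x))$. The odds of $\{w_l\geq x\}$ are $o$, $o(2+o)$ or $2o$, according to the type of $l$. In each case $w_l$ satisfies \eqref{eq:qr}. The event $\{\tau_j\geq x\}$ is a nondecreasing function of the variables $\one\{w_l\geq x\}$, and this function does not depend on $x$. Apply Lemma~\ref{lem:odds} with $\lambda=y/x$.
\end{proof}

\begin{lemma}[Covariance]\label{lem:cov}
Let $\tau$ be quasi-regular and independent of $\varphi_j$. For every measurable function $\gamma$ with values in $[0,1]$,
\[
\E[\gamma(\tau)u_j(\tau)]\leq\E[\tau p_j(\tau)]+\E[\gamma(\tau)]\cdot\E[u_j(\tau)] .
\]
\end{lemma}

\begin{proof}
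Let $H(x)=\Pr[\tau<x]$. By \eqref{eq:qr}, $\odds(H(x))/x$ is nondecreasing. Hence $xH'(x)\geq H(x)(1-H(x))$ for almost every $x>0$. Moreover,
\[
\mathrm{Cov}\big(\gamma(\tau),\one\{\tau<x\}\big)\leq\E\big[(\one\{\tau<x\}-H(x))^+\big]=H(x)(1-H(x)).
\]
For $t>0$ we have $(t-\tau)^+=\int_0^t\one\{\tau<x\}\dd x$, and therefore
\[
\mathrm{Cov}\big(\gamma(\tau),(t-\tau)^+\big)\leq\int_0^txH'(x)\dd x\leq\E[\tau\one\{\tau<t\}] .
\]
The two ends of this inequality vanish for $t\leq0$. Now average over $t=\varphi_j$.
\end{proof}

\subsection{Reduction to triangles}

We use a different triangle for each realization of the threshold. In this subsection we drop the index $j$.

\begin{lemma}[Local Triangle]\label{lem:triangle}
There is a measurable function $\sigma$ with $0\leq\sigma(x)\leq s(x)$ and $\sigma(0)=1$ such that, for all $x\geq0$,
\[
x\sigma(x)=(1-\sigma(x))\,u(x)+xp(x)
\qquad\text{and}\qquad
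\int_x^\infty s(t)^2\dd t\geq\sigma(x)\,u(x).
\]
\end{lemma}

\begin{proof}
Write $p=p(x)$ and $u=u(x)$. If $p=0$, then $u=0$ and we set $\sigma(x)=0$. This does not occur at $x=0$, because $u(0)=\max R>0$.

If $p>0$, let $y=v(p)$. By \eqref{eq:u}, $u=(y-x)p>0$, so $y>x$ and $p<1$. Put $c=y\cdot\odds(p)$. Since $s(y)=p$, condition \eqref{eq:qr} gives $s(t)\geq c/(c+t)$ on $[0,y]$. Define
\[
\sigma(x)=\frac c{c+x}=\frac{u+xp}{u+x}.
\]
The second expression gives the claimed identity. Finally, $c/(c+y)=p$, so
\[
\int_x^y\frac{c^2}{(c+t)^2}\dd t=\frac c{c+x}\cdot\frac c{c+y}\cdot(y-x)=\sigma(x)\,u .\qedhere
\]
\end{proof}

The survival functions of the three top bids are increasing in $s$, so we may replace $s$ by $\sigma$ in them. For both kinds of pair, $\E[(z-x)^+]=\int_x^\infty s^2\geq\sigma u$. With all functions evaluated at $x$, Lemma~\ref{lem:triangle} therefore yields
\begin{align}
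\text{single:}\quad&\Delta\geq x\sigma-u=xp-\sigma u,\label{eq:single}\\
\text{pair:}\quad&\Delta\geq(2-\sigma)x\sigma+(2\sigma-1)u\geq xp+(1-\sigma)u,\label{eq:pair}\\
\text{damped pair:}\quad&\Delta\geq\frac{2x\sigma}{1+\sigma}+(2\sigma-1)u\geq xp+(1-g)u,
\qquad g=\frac{2\sigma(1-\sigma)}{1+\sigma}.\label{eq:damped}
\end{align}
After substituting for $x\sigma$, the exact coefficient of $u$ is $1-\sigma+\sigma^2$ in \eqref{eq:pair} and $1-g$ in \eqref{eq:damped}. In both, the coefficient of $xp$ is at least one.

\subsection{Small buyers, and a single duplicate}

\begin{proof}[Proof of Theorem~\ref{thm:share} (Guarantee)]
Take $S=\emptyset$ and $\tau=\tau_j^0$. By Lemmas~\ref{lem:threshold}, \ref{lem:cov} and~\ref{lem:triangle}, buyer $j$ pays in expectation
\[
\E[\tau s_j(\tau)]\geq U_j+\E[\tau p_j(\tau)]-\E[\sigma_j(\tau)u_j(\tau)]\geq(1-\pi_j)\,U_j .
\]
Thus $\sum_jU_j\leq\vcg(\emptyset)/(1-\delta)$. By \eqref{eq:TX}, $\opt\leq(1+\frac1{1-\delta})\cdot\vcg(\emptyset)$.
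\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample} (Single Item)]
Make buyer $i$ a pair and all others single. Then $\tau_i=\tau_i^0$, so \eqref{eq:pair} and Lemma~\ref{lem:cov} give $\E[\Delta_i(\tau_i)]\geq(1-\pi_i)U_i$.

For $j\neq i$ we have $\tau_j\geq\tau_j^0$, and both $s_j$ and $u_j$ are nonincreasing. So \eqref{eq:single} and Lemma~\ref{lem:cov} give
\[
\E[\Delta_j(\tau_j)]\geq-\E[s_j(\tau_j)]\cdot\E[u_j(\tau_j)]\geq-\pi_jU_j .
\]
By Lemma~\ref{lem:account},
\[
2\cdot\vcg(\{i\})-\opt\geq U_i-\sum_j\pi_jU_j .
\]
The past winner is $i$ with probability $\pi_i$, so the right side has mean zero.
\end{proof}

\section{Duplicating a Basis}\label{sec:basis}

In this section, every buyer in $S$ is a \emph{damped} pair. Let $\pi_j^S=\Pr[w_j>\tau_j]$ be the winning probability in this scenario, and recall the weights $\rho_j\geq0$ from \eqref{eq:rho}.

\subsection{Weights that do not depend on the duplicates}

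\begin{lemma}[Bounded Interference]\label{lem:sandwich}
For every $S$ and $j$, we have $\tau_j^0\leq\tau_j\leq2\tau_j^0$.
\end{lemma}

\begin{proof}
For a damped pair $l$, the odds of $\{w_l\geq x\}$ are $2\odds(s_l(x))\leq\odds(s_l(x/2))$, by \eqref{eq:qr}. Since $w_l$ and $b_l$ come from the same quantile, $b_l\leq w_l\leq2b_l$. Thresholds are nondecreasing and positively homogeneous in the top bids.
\end{proof}

We need a sharper form of Lemma~\ref{lem:cov}, in which $\E[u_j(\tau)]$ is replaced by the part that survives a doubling of the threshold. Its proof is in Appendix~\ref{app:cov}.

\begin{lemma}[Refined Covariance]\label{lem:refined}
Under the hypotheses of Lemma~\ref{lem:cov},
\[
\E[\gamma(\tau)u_j(\tau)]\leq\E[\tau p_j(\tau)]+\E[\gamma(\tau)]\cdot\E\big[(\varphi_j-\tau)\one\{\varphi_j>2\tau\}\big].
\]
\end{lemma}

\begin{lemma}[Deficit and Surplus]\label{lem:weights}
For every $S\subseteq[n]$:
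\begin{enumerate}
\item If $j\notin S$, then $\E[\Delta_j(\tau_j)]\geq-\pi_j^S\cdot\rho_j$, and $\pi_j^S\leq\pi_j$.
\item If $j\in S$, then $\E[\Delta_j(\tau_j)]\geq\big(1-\min\{\pi_j^S,\ \pi_j+\tfrac1{13}\}\big)\cdot\rho_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $j$. The function $m(x)=\E[(\varphi-x)\one\{\varphi>2x\}]$ is nonincreasing on $x\geq0$, and $\rho=\E[m(\tau^0)]$. By Lemma~\ref{lem:sandwich},
\begin{equation}\label{eq:m}
\E[m(\tau)]\leq\rho\leq\E[m(\tau/2)]=\E\big[u(\tau)+\tfrac12\tau p(\tau)\big].
\end{equation}

\noindent{\bf Part 1.}
Here $\pi^S=\E[s(\tau)]\leq\E[s(\tau^0)]=\pi$. By \eqref{eq:single}, Lemma~\ref{lem:refined} with $\gamma=\sigma$, and \eqref{eq:m},
\[
\E[\Delta(\tau)]\geq-\E[\sigma(\tau)]\cdot\E[m(\tau)]\geq-\pi^S\rho .
\]

\noindent{\bf Part 2.}
Since $0\leq g\leq2\sigma(1-\sigma)\leq\frac12$, Lemma~\ref{lem:cov} applies with $\gamma=2g$. Writing $\bar g=\E[g(\tau)]$, it gives
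\[
\E[g(\tau)u(\tau)]\leq\tfrac12\E[\tau p(\tau)]+\bar g\cdot\E[u(\tau)] .
\]
Together with \eqref{eq:damped} and \eqref{eq:m}, this shows
\[
\E[\Delta(\tau)]\geq\tfrac12\E[\tau p(\tau)]+(1-\bar g)\,\E[u(\tau)]\geq(1-\bar g)\,\rho .
\]
It remains to bound $\bar g$. First, $g\leq2s/(1+s)$, so $\bar g\leq\pi^S$. Second,
\[
g-\sigma=\frac{\sigma(1-3\sigma)}{1+\sigma}\leq\frac1{13},
\]
because $39\sigma^2-12\sigma+1$ has negative discriminant. Hence $\bar g\leq\E[s(\tau)]+\frac1{13}\leq\pi+\frac1{13}$.
\end{proof}

\subsection{Choosing the basis}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Part 1)]
By Lemmas~\ref{lem:account} and~\ref{lem:weights}, every $S$ satisfies
\[
2\cdot\vcg(S)-\opt\geq\sum_{j\in S}\rho_j-\sum_j\pi_j^S\rho_j .
\]
The last sum is the expected $\rho$-weight of the winning basis. So the right side is nonnegative when $S$ is a basis of maximum $\rho$-weight.
\end{proof}

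\begin{proof}[Proof of Theorem~\ref{thm:sample} (Matroids)]
The same two lemmas give
\[
2\cdot\vcg(S)-\opt\geq\frac{12}{13}\sum_{j\in S}\rho_j-\sum_j\pi_j\rho_j .
\]
Suppose $S$ is independent, and lower all bids outside $S$ to zero. Then every pair wins and pays its bottom bid. By Fact~\ref{fact:mono} and Lemma~\ref{lem:triangle} at $x=0$,
\[
\vcg(S)\geq\sum_{j\in S}\int_0^\infty s_j(t)^2\dd t\geq\sum_{j\in S}u_j(0)\geq\sum_{j\in S}\rho_j .
\]
Adding $\frac1{13}$ of this inequality to the previous one gives
\[
\frac{27}{13}\cdot\vcg(S)-\opt\geq\sum_{j\in S}\rho_j-\sum_j\pi_j\rho_j .
\]
For the set $S$ of past winners, $\Pr[j\in S]=\pi_j$, so the right side has mean zero.
\end{proof}

\section{Lower Bounds on the Revenue Gap}\label{sec:lower}

A \emph{heavy buyer of scale $a$} has survival function $a/(a+x)$. He is regular, since $R(q)=a(1-q)$ on $(0,1]$. As a posted price tends to infinity, it earns $a-o(1)$ from him and sells with probability $o(1)$.

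\subsection{Multiple units}

One family proves all of our tightness claims.

\begin{example}[Heavy Buyers and Anchors]\label{ex:multi}
Fix integers $\ell>k\geq2$ and $d\geq0$. Put
\[
a=\frac k{\ell-k},\qquad\theta=\frac dk,\qquad V=1+\theta a .
\]
There are $k$ units, $\ell$ heavy buyers of scale $a$, and $\ell$ \emph{anchors} with values uniform on $[V-\frac1k,V]$.
\end{example}

\begin{lemma}\label{lem:hard}
In Example~\ref{ex:multi}, every $S$ with $|S|\leq d$ satisfies
\[
\frac{\vcg(S)}{\opt}\leq\frac{1+\theta a+\theta a^2+(a+V)\cdot O(1/\sqrt k)}{2+a+\theta a-1/k},
\]
where the hidden constant is absolute.
\end{lemma}

\begin{proof}
Offer the heavy buyers a price tending to infinity, and then offer the anchors the price $V-\frac1k$. Since $\ell a=k(1+a)$, this shows $\opt\geq k(2+a+\theta a)-1$.

The revenue of {\sf VCG Auction} is the integral over $x$ of the number of winners who pay at least $x$. The range $x\leq V$ contributes at most $kV$. For $x>V$, let $N_x$ be the number of bids of at least $x$. If $N_x\leq k$, the only circuits in $A_x$ are pairs formed by a heavy buyer and his duplicate. By Fact~\ref{fact:mono},
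\[
\vcg(S)\leq kV+d\int_V^\infty\frac{a^2}{(a+x)^2}\dd x+k\int_V^\infty\Pr[N_x\geq k+1]\dd x .
\]
The middle term is at most $\theta ka^2$.

The variable $N_x$ is binomial, with mean at most $(\ell+d)a/(a+x)=k(a+V)/(a+x)$. Let $r=\lceil\sqrt k\,\rceil\geq2$ and $\beta=k/(k+2-r)\geq1$. Markov's inequality for the $r$-th factorial moment gives
\[
\Pr[N_x\geq k+1]\leq\min\Big\{1,\Big(\beta\cdot\frac{a+V}{a+x}\Big)^r\Big\}.
\]
The integral of the right side over $x>V$ is $(a+V)\big(\beta-1+\frac\beta{r-1}\big)=(a+V)\cdot O(1/\sqrt k)$.
\end{proof}

\paragraph{Part 2 of Theorem~\ref{thm:main}.}
Fix $k$ and $d$, and let $\ell\to\infty$. Then $a\to0$, and the bound in Lemma~\ref{lem:hard} tends to $\frac12+O(1/\sqrt k)$.

\paragraph{Part 3 of Theorem~\ref{thm:main}.}
Given $\theta<1$, choose an integer $M\geq2$ with $a=\frac1{M-1}<\frac{1-\theta}2$. Take $\ell=Mk$ and $d=\lfloor\theta k\rfloor$. As $k\to\infty$, the bound tends to $\frac{1+\theta a+\theta a^2}{2+a+\theta a}$. This is below $\frac12$, because $\theta+2\theta a<1$.

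\paragraph{Tightness of Theorem~\ref{thm:share}.}
Take $d=0$ and $\ell=\lceil k/\delta\rceil$. By symmetry within each group, every buyer wins with probability at most $k/\ell\leq\delta$. As $k\to\infty$, we have $a\to\frac\delta{1-\delta}$, and the bound tends to $\frac{1-\delta}{2-\delta}$.

\subsection{A single item}

\begin{example}[Three Buyers]
Take two heavy buyers of scale $1$, and one buyer with deterministic value $V=2.63$. As above, $\opt\geq2+V=4.63$. Duplicating the deterministic buyer earns
\[
V+\int_V^\infty\frac{\mathrm{d}x}{(1+x)^2}=V+\frac1{1+V}<2.906 .
\]
Duplicating a heavy buyer earns
\[
\int_0^\infty\frac{1+3x}{(1+x)^3}\dd x+\int_0^V\frac{3x^2}{(1+x)^3}\dd x
=2+3\Big(\ln(1+V)+\frac2{1+V}-\frac1{2(1+V)^2}-\frac32\Big)<2.907 .
\]
Here the first integrand is the probability that at least two of the three heavy bids reach $x$, and the second is the probability that exactly one does. Every choice of one duplicate therefore earns less than $0.628\cdot\opt$.
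\end{example}

\appendix

\section{The Refined Covariance Inequality}\label{app:cov}

\begin{proof}[Proof of Lemma~\ref{lem:refined}]
Condition on $\varphi_j=t$. All terms vanish when $t\leq0$. Quasi-regularity is invariant under scaling, so we may take $t=1$. Put $\rho=\E[(1-\tau)\one\{\tau<\frac12\}]$ and $w=1-\rho$. Since $0\leq\gamma\leq1$,
\[
\E\big[\gamma(\tau)\cdot((1-\tau)^+-\rho)\big]\leq\E[(w-\tau)^+].
\]
It therefore suffices to prove $\E[(w-\tau)^+]\leq\E[\tau\one\{\tau<1\}]$.

Let $H(x)=\Pr[\tau<x]$, $\eta=H(\frac12)$ and $h=H(1)$. In these terms, we must show that
\[
G:=h-\int_0^1H-\int_0^wH\geq0,
\qquad\text{where}\quad w=1-\frac\eta2-\int_0^{1/2}H .
\]

\paragraph{Worst-case threshold.}
Define $L(h,x)=hx/(1-h+hx)$. By \eqref{eq:qr},
\[
H(x)\leq L(\eta,2x)\ \text{ on }(0,\tfrac12],\qquad
H(x)\leq L(h,x)\ \text{ on }(\tfrac12,1],\qquad
h\geq\frac{2\eta}{1+\eta}.
\]
Replace $H$ by these upper bounds, which leaves $\eta$ and $h$ unchanged. Suppose this adds area $\alpha$ on $[0,\frac12]$. Then $\int_0^1H$ grows by at least $\alpha$. The number $w$ falls by $\alpha$ and stays in $[0,1]$, so $\int_0^wH$ falls by at most $\alpha$. Hence $G$ does not increase, and we may assume that $H$ equals its upper bounds.

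Now fix $\eta$, which also fixes $w$. For $x\in(0,1]$, the function $L(h,x)=x\sum_{i\geq0}h^{i+1}(1-x)^i$ is convex in $h$. So $G$ is concave in $h$, and we need only check the endpoints $h=1$ and $h=2\eta/(1+\eta)$.

If $\eta\in\{0,1\}$, direct substitution gives $G=0$ at both endpoints. Otherwise put $y=2\eta/(1-\eta)>0$. Then $H(x)=yx/(1+yx)$ on $[0,\frac12]$, and
\[
W:=yw=\frac y{2+y}+\ln\Big(1+\frac y2\Big)=\eta-\ln(1-\eta)\geq2\eta .
\]

\paragraph{Case I ($h=1$).}
Here $H=1$ on $(\frac12,1]$. If $w\geq\frac12$, then $G=\frac\eta2-\int_0^{1/2}H\geq0$. If $w<\frac12$, then $G=\int_0^w(1-H)-\frac{1-\eta}2$, and so
\[
yG=\ln(1+W)-\eta\geq\ln(1+2\eta)-\eta\geq0 .
\]
The last step holds on $[0,1]$ by concavity, since $\ln3>1$.

\paragraph{Case II ($h=2\eta/(1+\eta)$).}
Here $H(x)=yx/(1+yx)$ on all of $[0,1]$, so
\[
yG=\ln(1+y)-\frac y{1+y}-W+\ln(1+W).
\]
The right side vanishes at $y=0$. Since $\mathrm{d}W/\mathrm{d}y=(4+y)/(2+y)^2$, its derivative is
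\[
\frac y{(1+y)^2}-\frac W{1+W}\cdot\frac{4+y}{(2+y)^2}.
\]
This is nonnegative exactly when $W\leq y(2+y)^2/(2y^2+5y+4)$.

The trapezoid rule gives $\ln(1+\frac y2)\leq\frac{y(4+y)}{4(2+y)}$, and hence $W\leq\frac{y(8+y)}{4(2+y)}$. The required bound on $W$ now follows from
\[
(8+y)(2y^2+5y+4)=2y^3+21y^2+44y+32\leq4y^3+24y^2+48y+32=4(2+y)^3 .
\]
Thus $G\geq0$ in both cases.
\end{proof}

\section{Reduction to Normalized Instances}\label{app:norm}

Consider a quasi-regular buyer whose value is not identically zero. Pick $q_0\in(0,1)$ with $c=R(q_0)>0$. Then $v(q)\geq c(1-q)$ on $(0,1)$. For $q\leq q_0$ this follows from the monotonicity of $v$, and for $q\geq q_0$ from that of $R(q)/(1-q)$. For $\eps\in(0,1)$ define
\[
v^\eps(q)=\min\{v(q),1/\eps\}^{1-\eps}\cdot\big(c(1-q)\big)^\eps .
\]
This function is bounded and strictly decreasing, and it tends to zero as $q\to1$. The product $v^\eps(q)\cdot\odds(q)$ is a geometric mean of two nondecreasing functions. So $v^\eps$ is quasi-regular and has no jumps. The resulting instance is therefore normalized. Moreover, $v^\eps\leq v$, and $v^\eps\to v$ pointwise on $(0,1)$ as $\eps\to0$.

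By Fact~\ref{fact:mono}, $\vcg^\eps(S)\leq\vcg(S)$ for every $S$. These revenues are finite, because \eqref{eq:qr} gives $s_j(x)=O(1/x)$ and no payment exceeds the second-highest bid.

We also have $\liminf_{\eps\to0}\opt^\eps\geq\opt$. To see this, write the allocation rule of any mechanism for the original instance in terms of quantiles. By the payment identity \cite{M81}, its revenue is at most $\sum_j\E[R_j(\Theta_j)]$. Here $\Theta_j\in[0,1]$ is a random quantile whose survival function agrees almost everywhere with the interim allocation of $j$.

For $\kappa\in(0,1)$, modify the rule so that it serves no quantile above $1-\kappa$. It remains feasible and monotone. In the normalized instance it can be implemented with revenue $\sum_j\E[R_j^\eps(\min\{\Theta_j,1-\kappa\})]$. Since $R_j(\min\{q,1-\kappa\})\geq(1-\kappa)R_j(q)$, Fatou's lemma gives $\liminf\opt^\eps\geq(1-\kappa)\opt$. Now let $\kappa\to0$.

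For Theorem~\ref{thm:main}, there are finitely many bases, so one basis works along a sequence $\eps\to0$. It then works for the original instance. If zero-value buyers were deleted, extend it to a basis of the full matroid, which does not lower the revenue.

For Theorems~\ref{thm:sample} and~\ref{thm:share}, the original distributions are atomless. For almost every quantile profile, the winning basis under $v^\eps$ therefore equals the one under $v$ for all small $\eps$. So the law of the winning basis converges, as do the winning probabilities, and both guarantees pass to the limit.

\end{document}
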